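\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\iA}{\mathcal{A}}
\newcommand{\iB}{\mathcal{B}}
\newcommand{\iC}{\mathcal{C}}
\newcommand{\iF}{\mathcal{F}}
\newcommand{\iR}{\mathcal{R}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\bP}{\boldsymbol{\Pi}^0}
\newcommand{\bS}{\boldsymbol{\Sigma}^0}
\newcommand{\bD}{\boldsymbol{\Delta}^0}
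\DeclareMathOperator{\solc}{sc}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Solvability cardinals and ranks of the Baire classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 26A21; Secondary 03E15, 39A70, 54H05.}
\keywords{Baire class $\xi$ functions, difference equations, solvability cardinals, ordinal ranks.}

\begin{abstract}
Elekes, Kiss and Vidny\'anszky constructed ranks on the Baire class $\xi$ functions, and deduced that the solvability cardinal of this class is at least $\om_2$ if $\xi\ge2$. We prove in ZFC that it equals $\cc^+$, the largest possible value, for every $\xi\ge 1$. In fact, there is a system of difference equations without a Borel solution such that every subsystem of size less than continuum has a Baire class $1$ solution. This answers a question and refutes a conjecture of Elekes and Laczkovich. We also sharpen the theory of the ranks themselves. The oscillation rank and the convergence rank are exactly equal on every Polish space, and the uniqueness theorem for ranks on bounded functions holds for every $\xi$, without its hypothesis on restrictions.
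\end{abstract}

\maketitle

\section{Introduction}

The continuous real functions on a Polish space form Baire class $0$, and for $1\le\xi<\om_1$ the class $\iB_\xi$ of \emph{Baire class $\xi$} functions consists of the pointwise limits of sequences from the earlier classes. Kechris and Louveau \cite{KL} measured the complexity of Baire class $1$ functions on compact metric spaces by three ordinal ranks $\alpha$, $\beta$ and $\gamma$. Elekes, Kiss and Vidny\'anszky \cite{EKV} carried this theory over to all Polish spaces and all Baire classes. Their ranks were designed to solve a problem about difference equations, which we now describe.

\begin{definition}
For $b\in\R$ and $f:\R\to\R$ let $(T_bf)(x)=f(x+b)$. A \emph{difference operator} is a finite real linear combination of the operators $T_b$. A \emph{system of difference equations} is a set of equations $Df=g$ in the unknown $f$, where each $D$ is a difference operator and each $g$ is a real function on $\R$.

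The \emph{solvability cardinal} $\solc(\iF)$ of a class $\iF\subseteq\R^\R$ is the least cardinal $\kappa$ such that a system is solvable in $\iF$ as soon as all of its subsystems of size less than $\kappa$ are.
\end{definition}

This notion is due to Elekes and Laczkovich \cite{EL}. Write $\cc$ for the cardinality of the continuum. They observed that $\solc(\iF)\le\cc^+$ for every $\iF$ \cite[Fact 1.6]{EL}, and proved that the solvability cardinal is $\om_1$ for the continuous functions and at least $\om_2$ for the Borel functions. Using their ranks, the authors of \cite{EKV} obtained
\[
\om_2\le\solc(\iB_\xi)\le\cc^+\qquad(2\le\xi<\om_1).
\]
As far as we know, these bounds have not been improved. They give the exact value only under the Continuum Hypothesis, and a rank with values in $\om_1$ naturally leads to systems of size $\om_1$ only. The following is the individual Baire class version of \cite[Question 6.4]{EL}, which asks the same about the Borel functions.

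\begin{question}\label{q:c}
Is $\solc(\iB_\xi)=\cc^+$ provable in ZFC for $2\le\xi<\om_1$?
\end{question}

The first Baire class was expected to behave differently. It is shown in \cite[Section 7]{EL} that $\solc(\iB_1)\ge\om_1$, and that countable subsystems do decide solvability in $\iB_1$ when each operator has at most two terms. An affirmative answer to the next question is conjectured there.

\begin{question}\label{q:1}
Is $\solc(\iB_1)=\om_1$?
\end{question}

Our main result answers Question \ref{q:c} in the affirmative and Question \ref{q:1} in the negative. Let $\iC=\{0,1\}^\N$ be the Cantor space.

\begin{theorem}\label{t:main}
There are a system $S$ of difference equations and Baire class $1$ functions $f_r:\R\to\R$ $(r\in\iC)$ such that
\begin{enumerate}
\item each equation of $S$ is satisfied by $f_r$ for all but finitely many $r$,
\item $S$ has no Borel solution.
\end{enumerate}
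\end{theorem}

\begin{corollary}\label{c:main}
Let $\iF$ be any class of Borel functions on $\R$ containing $\iB_1$. Then $\solc(\iF)=\cc^+$. In particular, this holds for the class of all Borel functions and for $\iB_\xi$, for every $1\le\xi<\om_1$.
\end{corollary}

\begin{proof}
A subsystem of $S$ of size less than $\cc$ excludes fewer than $\cc$ of the indices $r$, so it is solvable in $\iB_1$. Since $S$ is not solvable in $\iF$, we get $\solc(\iF)>\cc$.
\end{proof}

The proof of Theorem \ref{t:main} occupies Section \ref{s:sys} and uses no ranks. Its idea is to let $f_r$ encode the Dirac measure at $r$. The equations that survive the removal of finitely many indices force a Borel solution of the whole system to encode non-atomic measures. On each of infinitely many scales, a Dirac measure produces a large value in one out of many possible positions. A non-atomic measure spreads this value over most of the positions, and this violates a growth estimate valid for all Borel solutions. Keeping the $f_r$ in the first Baire class requires two further devices: decaying solutions of a difference equation on $\Z^8$, and multipliers modelled on Riesz products. As in \cite[Section 6]{EL}, the translations are taken from a linearly independent perfect set.

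We then turn to the ranks. It is proved in \cite{EKV} that $\beta$ and $\gamma$ agree on bounded functions up to an equivalence $\approx$ on the ordinals. Leung, Ng and Tang \cite{LNT} removed the boundedness assumption. They left open whether $\beta=\gamma$, which Leung and Tang \cite{LT} had proved for compact metric spaces. In Section \ref{s:bg} we establish this equality on every Polish space, and hence for the corresponding ranks on every $\iB_\xi$.

The uniqueness theorem \cite[Theorem 6.1]{EKV} characterizes $\alpha$ on the bounded Baire class $1$ functions by five properties, the last of which concerns restrictions to Polish subspaces. In Section \ref{s:uni} we show that the first four suffice, and that they do so for every $\xi$. This answers \cite[Questions 8.7 and 8.8]{EKV}. Sections \ref{s:bg} and \ref{s:uni} are independent of Section \ref{s:sys} and of each other.

\section{Preliminaries}

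Our reference for descriptive set theory is \cite{K}. The characteristic function of $A$ is $\chi_A$. For a finite binary word $s$, the set of its extensions in $\iC$ is $[s]$. The difference operators form a commutative algebra, and they commute with pointwise limits.

We call a function on $\R$ \emph{piecewise constant} if $\R$ can be covered by countably many closed (equivalently, $F_\si$) sets on each of which the function is constant. All preimages under such a function are $F_\si$, so it is of Baire class $1$. Sums and products of two piecewise constant functions are piecewise constant. Recall also that $\iB_1$ is closed under uniform limits.

The first lemma goes back to Christensen \cite{C}. We include a proof for completeness.

\begin{lemma}\label{l:chr}
If $m:\mathcal{P}(\N)\to\R$ is finitely additive and Borel, then $\sup\{|m(A)|:A\subseteq[n,\infty)\}\to0$ as $n\to\infty$.
\end{lemma}

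\begin{proof}
Let $\eps>0$. The preimage of some interval of length $\eps$ is comeager in a basic open set. By additivity, there are $n$ and an interval $I$ of length $\eps$ such that $m(B)\in I$ for comeager many $B\subseteq[n,\infty)$. Given $A\subseteq[n,\infty)$, consider the compact space of quadruples of subsets of $[n,\infty)$ satisfying
\[
\chi_A=\chi_{B_1}+\chi_{B_2}-\chi_{B_3}-\chi_{B_4}.
\]
This space is a product of finite sets, and in each factor each $\chi_{B_l}$ can take both values. So its four projections to $\mathcal{P}([n,\infty))$ are continuous, open and onto. A generic quadruple therefore has $m(B_l)\in I$ for all $l$, which gives $|m(A)|\le2\eps$.
\end{proof}

\begin{lemma}\label{l:diffuse}
Let $\mu$ be a real function on the open subsets of $\iC$ such that
\begin{enumerate}
\item[(a)] $\mu(U\cup U')=\mu(U)+\mu(U')$ if $U\cap U'=\emptyset$,
\item[(b)] $\mu(U\setminus\{r\})=\mu(U)$ for all $U$ and $r$,
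\item[(c)] $A\mapsto\mu(\bigcup_{n\in A}C_n)$ is Borel for every disjoint sequence $(C_n)$ of clopen sets.
\end{enumerate}
Then $\sum_{s\in\{0,1\}^n}\mu([s])^2\to0$ as $n\to\infty$.
\end{lemma}

\begin{proof}
By Lemma \ref{l:chr}, every disjoint sequence of clopen sets satisfies $\mu(C_n)\to0$ and $\mu(\bigcup_nC_n)=\sum_n\mu(C_n)$.

Let $\eps>0$ and $r\in\iC$. We claim that $|\mu(C)|\le\eps$ for all clopen subsets $C$ of some neighborhood of $r$. Suppose not. If $C$ is clopen and $|\mu(C)|>\eps$, write $C\setminus\{r\}$ as a disjoint union of a sequence of clopen sets. By (b), some finite subunion $C'$ has $|\mu(C')|>\eps$. Thus every neighborhood of $r$ contains such a clopen set $C'$ with $r\notin C'$. We can then choose infinitely many disjoint ones, a contradiction.

By compactness there is $n(\eps)$ such that $|\mu(C)|\le\eps$ whenever $C$ is a clopen subset of some $[s]$ with $s$ of length $n(\eps)$. Hence $\max_{s\in\{0,1\}^n}|\mu([s])|\to0$. Grouping the terms by sign, we also get $\sum_{s\in\{0,1\}^n}|\mu([s])|\le2^{n(1)+1}$ for $n\ge n(1)$. The lemma follows.
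\end{proof}

Let $e_1,\dots,e_8$ be the standard basis of $\Z^8$, and for $u:\Z^8\to\R$ put
\[
(Lu)(a)=\frac12\sum_{l=1}^8\big(u(a+e_l)-u(a-e_l)\big).
\]

\begin{lemma}\label{l:lattice}
There are $0<\theta<1$ and functions $u,w:\Z^8\to\R$ tending to $0$ at infinity such that
\[
Lu=0,\quad Lw=u,\quad u(0)=1,\quad w(0)=0,\quad |u(a)|\le\theta\ \text{ for }a\ne0.
\]
\end{lemma}

\begin{proof}
We use the Bessel functions $J_n(s)=\frac1{2\pi}\int_{-\pi}^{\pi}e^{i(s\sin x-nx)}\,dx$, where $n\in\Z$ and $s\in\R$. They are real, $J_0$ is even, $J_{n-1}-J_{n+1}=2J_n'$, and $J_n(s)\to0$ as $|n|\to\infty$. Moreover, $|J_n(s)|\le\min\{1,|s|^{-1/3}\}$ for all $n$ and $s$; see \cite{La}. Let $U_s(a)=\prod_{l=1}^8J_{a_l}(s)$. Then $LU_s=-\partial_sU_s$ and $|U_s(a)|\le\min\{1,|s|^{-8/3}\}$. Define
\[
u(a)=\int_\R U_s(a)\,ds,\qquad w(a)=\int_\R s\,U_s(a)\,ds .
\]
Both functions tend to $0$ by dominated convergence. Integration by parts gives $Lu=0$ and $Lw=u$. Also $w(0)=0<u(0)$, and we divide both functions by $u(0)$.

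For $\eps>0$, the numbers $\int e^{-\eps s^2}U_s(a)\,ds$ are the Fourier coefficients of the positive function $\sqrt{\pi/\eps}\,\exp\big(-(\sum_l\sin x_l)^2/(4\eps)\big)$ on the $8$-torus. Letting $\eps\to0$ we see that $u$ is positive definite, so it is the Fourier transform of a probability measure. If $|u(a)|=1$, then the character $a$ is constant on the support of this measure, so $|u(ma)|=1$ for all $m\in\Z$. This forces $a=0$. As $u$ tends to $0$, a suitable $\theta$ exists.
\end{proof}

\section{A system of difference equations without Borel solutions}\label{s:sys}

Throughout this section $u$, $w$ and $\theta$ are as in Lemma \ref{l:lattice}, and $\|w\|=\sup|w|$.

\subsection{The scales}

We choose positive integers $k_t$ $(t\ge1)$ by recursion. Let $N_0=C_0=1$. Once $k_1,\dots,k_t$ are known, put
\[
q_t=2^{t+2}k_t,\qquad n_t=(q_1\cdots q_t)^t,\qquad N_t=n_1\cdots n_t .
\]
A real trigonometric polynomial $\tau$ of degree at most $k_t$ is determined by its values at any $2k_t+1$ points of $[0,2\pi)$. So we can fix $c_t\ge1$ such that $\sup|\tau|\le c_t$ whenever $|\tau(2\pi j/n_t)|\le1$ for $2k_t+1$ values $j\in\{0,\dots,n_t-1\}$. Let $C_t=c_1\cdots c_t$.

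For odd $t$ we take $k_t=1$, and then we take $k_{t+1}$ so large that the number $M_t=t\,q_{t+1}C_t$ satisfies
\begin{equation}\label{e:k}
M_t\|w\|\,m\,\theta^{m-1}\le2^{-t}\qquad\text{for all }m>k_{t+1}.
\end{equation}
This is possible because $M_t=t\,2^{t+3}C_tk_{t+1}$ and $m^2\theta^m\to0$.

For $t\ge0$ let
\[
K_t=\Big\{\sum_{s>t}\frac{z_s}{N_s}:z_s\in\{0,\dots,q_s-1\}\Big\},\qquad K=K_0 .
\]
These sets are compact, and $K_t\subseteq K\cap[0,1/N_t)$. Hence the \emph{digits} $z_s$ of a point $z\in K$ are unique. We write $z^{(t)}=\sum_{s>t}z_s/N_s\in K_t$. Let $\nu$ be the probability measure on $K$ that makes the digits independent and uniformly distributed.

\begin{definition}
Let $V_t$ be the space of functions $\psi:\R\to\R$ with the following property. For every $x$ there is a real trigonometric polynomial $\tau$ of degree at most $k_t$ such that $\psi(x+j/N_t)=\tau(2\pi j/n_t)$ for all $j\in\Z$. Put
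\[
B_t=\frac1{n_t}\sum_{j=0}^{n_t-1}T_{j/N_t},\qquad A_t=B_t\cdots B_1,\qquad Q_t=A_{t-1}-A_t,
\]
where $A_0$ is the identity. A function $f$ is \emph{admissible} if $A_{t-1}f\in V_t$ for all $t\ge1$.
\end{definition}

If $\psi\in V_t$, then $\psi$ is $1/N_{t-1}$-periodic and $B_t\psi$ is $1/N_t$-periodic. The space $V_t$ is closed under multiplication by $1/N_t$-periodic functions. Membership in $V_t$ amounts to $1/N_{t-1}$-periodicity together with the vanishing, for every $x$, of certain discrete Fourier coefficients of $j\mapsto\psi(x+j/N_t)$. Therefore \emph{the admissible functions are exactly the solutions of a system of homogeneous difference equations}. In particular, admissibility is preserved by difference operators and by pointwise convergent sums.

The next lemma is the growth estimate mentioned in the Introduction.

\begin{lemma}\label{l:growth}
If $F$ is an admissible Borel function, then there is $a>0$ such that for every $t\ge1$
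\[
\nu\big(\{z\in K:|Q_tF(z^{(t)})|\le aC_t\}\big)>\tfrac12 .
\]
\end{lemma}

\begin{proof}
Choose $b>0$ so that $X_0=\{z\in K:|F(z)|>b\}$ has $\nu(X_0)<1/4$. For $t\ge1$ let
\[
X_t=\Big\{z\in K:\max_{j\in\Z}|A_{t-1}F(z+j/N_t)|>bC_t\Big\}.
\]
For every $t\ge0$ and $z\in K\setminus X_t$ we have $|A_tF(z)|\le bC_t$.

Let $t\ge1$ and fix all digits except the $t$th. The resulting $q_t$ points lie either all in $X_t$ or all outside it. If more than $2k_t$ of them are outside $X_{t-1}$, then they are all outside $X_t$, by the choice of $c_t$. Fubini's theorem gives
\[
\nu(X_{t-1})\ge(1-2k_t/q_t)\,\nu(X_t)=(1-2^{-t-1})\,\nu(X_t).
\]
Since $\prod_{t\ge1}(1-2^{-t-1})\ge1/2$, we obtain $\nu(X_t)<1/2$ for all $t$. Finally, $z-z^{(t)}$ is an integer multiple of $1/N_t$. So for $z\notin X_t$ both $|A_{t-1}F(z^{(t)})|$ and $|A_tF(z^{(t)})|$ are at most $bC_t$, and $a=2b$ works.
\end{proof}

\subsection{Coding open sets by translations}

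Let $P$ be the set of sequences $p=(p_t)_{t\text{ odd}}$, where $p_t$ assigns to each finite binary word a label from $\{0,\dots,q_{t+1}-1\}\cup\{*\}$. With the product topology, $P$ is homeomorphic to $\iC$. For odd $t$ and $0\le i<q_{t+1}$, let $U_{t,i}(p)$ be the set of those $r\in\iC$ that have an initial segment whose $p_t$-label is not $*$, the shortest such segment having label $i$. Put
\[
G_{t,i}(r)=\{p\in P:r\in U_{t,i}(p)\}.
\]
The sets $U_{t,i}(p)$ are open, and are pairwise disjoint as $i$ varies. The same holds for the sets $G_{t,i}(r)$. Every $q_{t+1}$-tuple of pairwise disjoint open subsets of $\iC$ equals $(U_{t,i}(p))_i$ for some $p$.

Let $H$ be the linear span of $K\cup\{1\}$ over $\Q$. For rationals $a_1,\dots,a_m$, the compact set $a_1K+\dots+a_mK$ is covered by $(q_1\cdots q_t)^m$ intervals of length $\sum|a_l|/N_t$, for every $t$. By the choice of $n_t$ this set is null, so $H$ is meager. The Kuratowski--Mycielski theorem \cite[19.1]{K} now yields a Cantor set in $\R$ that is linearly independent over $\Q$ modulo $H$. Fix continuous injections $b_1,\dots,b_8$ of $P$ into this set with disjoint ranges, and define the difference operators
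\[
D_p=\frac12\sum_{l=1}^8\big(T_{b_l(p)}-T_{-b_l(p)}\big)\qquad(p\in P).
\]

Let $\Lambda$ be the group of finitely supported maps $v:P\to\Z^8$. Write $|v|$ for the size of $\supp v$, and let
\[
\|v\|=\sum_{p}\sum_l|v(p)_l|,\qquad\si(v)=\sum_p\sum_lv(p)_l\,b_l(p).
\]
Then $\si(v)\notin H$ for $v\ne0$. As $K_t\subseteq H\cap[0,1/N_t)$, it follows that for each $t$ a real number has at most one representation of the form
\begin{equation}\label{e:rep}
y+j/N_t+\si(v),\qquad y\in K_t,\ j\in\Z,\ v\in\Lambda .
\end{equation}
Put $\Lambda(k,R)=\{v\in\Lambda:|v|\le k,\ \|v\|\le R\}$. We note that
\begin{equation}\label{e:cpt}
\si\big(\{v\in\Lambda(k,R):\supp v\subseteq P'\}\big)\text{ is compact for every closed }P'\subseteq P.
\end{equation}
Indeed, this set is the union of the images of $(P')^m$ under the finitely many continuous maps $(p^1,\dots,p^m)\mapsto\sum_{j,l}a^j_l\,b_l(p^j)$, where $0\le m\le k$, $a^j\in\Z^8$ and $\sum_{j,l}|a^j_l|\le R$.

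For $G\subseteq P$ define two functions on $\Lambda$ by
\[
h(v)=\prod_{p\in P}u(v(p)),\qquad h_G(v)=\sum_{p\in G}w(v(p))\prod_{p'\ne p}u(v(p')).
\]
Only the points of $\supp v$ matter here, since $u(0)=1$ and $w(0)=0$. In particular, $h(0)=1$, and $h_G(v)=0$ unless $\supp v$ meets $G$. Let $L_p$ denote $L$ acting in the variable $v(p)$. From $Lu=0$ and $Lw=u$ we get
\begin{equation}\label{e:L}
L_ph_G=\chi_G(p)\,h .
\end{equation}
Moreover,
\begin{equation}\label{e:decay}
|h_G(v)|\le\|w\|\,|v|\,\theta^{|v|-1},\qquad\text{and}\qquad\sup_G|h_G(v)|\to0\ \text{ as }\|v\|\to\infty .
\end{equation}
The second assertion follows from the first when $|v|$ is large. When $|v|$ is bounded, some $v(p)$ is large, and every term of $h_G(v)$ contains the factor $u(v(p))$ or $w(v(p))$.

We now transfer these functions to the line. For odd $t$, $0\le i<q_{t+1}$ and $\varphi:\Lambda\to\R$, let
\[
(E_{t,i}\varphi)\big(y+j/N_t+\si(v)\big)=M_t\cos(2\pi j/n_t)\,\varphi(v)
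\]
at the points \eqref{e:rep} with $y_{t+1}=i$, and let $E_{t,i}\varphi=0$ elsewhere. It is immediate that
\begin{equation}\label{e:E}
E_{t,i}\varphi\in V_t,\qquad B_tE_{t,i}\varphi=0,\qquad D_pE_{t,i}\varphi=E_{t,i}L_p\varphi .
\end{equation}

\begin{lemma}\label{l:pc}
If $G\subseteq P$ is open, then $E_{t,i}(h_G\cdot\chi_{\Lambda(k,R)})$ is piecewise constant for all $k$ and $R$, and $E_{t,i}h_G$ is of Baire class $1$.
\end{lemma}

\begin{proof}
The first function vanishes off the set $K_t+\frac1{N_t}\Z+\si(\Lambda(k,R))$, which is closed by \eqref{e:cpt}. Split this set into countably many pieces by prescribing $y_{t+1}$, $j$, the list $a^1,\dots,a^m$ of non-zero values of $v$, and which of the corresponding points $p^1,\dots,p^m$ belong to $G$. The tuples of distinct points with a prescribed pattern of membership in $G$ form a $\si$-compact set. So each piece is $\si$-compact, and our function is constant on it. By \eqref{e:decay}, these functions converge uniformly to $E_{t,i}h_G$ as $k=R\to\infty$.
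\end{proof}

\subsection{The Baire class 1 solutions}

For odd $t$ and $r\in\iC$ let
\[
d_{t,r}=\sum_{i<q_{t+1}}E_{t,i}\,h_{G_{t,i}(r)} .
\]
By \eqref{e:L} and \eqref{e:E},
\begin{equation}\label{e:Dd}
D_pd_{t,r}=\sum_{i<q_{t+1}}\chi_{U_{t,i}(p)}(r)\,E_{t,i}h .
\end{equation}
Our goal is an admissible Baire class $1$ function $f_r$ with $Q_tf_r=d_{t,r}$ for all odd $t$. The $d_{t,r}$ are too large to be simply added up, so we first isolate their large parts.

By \eqref{e:k} and \eqref{e:decay}, there is $R_t$ such that $M_t|h_G(v)|\le2^{-t}$ for all $G$ and all $v$ outside $W_t=\Lambda(k_{t+1},R_t)$. Put
\[
d'_{t,r}=\sum_{i<q_{t+1}}E_{t,i}\big(h_{G_{t,i}(r)}\cdot\chi_{W_t}\big),\qquad d''_{t,r}=d_{t,r}-d'_{t,r}.
\]
Both functions belong to $V_t$ and are annihilated by $B_t$. By Lemma \ref{l:pc}, $d'_{t,r}$ is piecewise constant and $d''_{t,r}\in\iB_1$. Since the summands belonging to different $i$ have disjoint supports, $|d''_{t,r}|\le2^{-t}$.

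\begin{lemma}\label{l:mult}
For odd $t$ and $r\in\iC$ there are an open set $O_{t,r}\supseteq\{d'_{t,r}\ne0\}$ and a piecewise constant $g_{t,r}\in V_{t+1}$ such that $B_{t+1}g_{t,r}=1$ and $g_{t,r}$ vanishes on $O_{t,r}$.
\end{lemma}

\begin{proof}
Write $k=k_{t+1}$, $n=n_{t+1}$ and $N=N_{t+1}$. For $l\in\Z$ let $G_l=G_{t,i}(r)$ if $l\equiv i\pmod n$ for some $0\le i<q_{t+1}$, and let $G_l=\emptyset$ otherwise. Consider
\begin{align*}
Y&=\bigcup_{l\in\Z}\big(l/N+K_{t+1}+\si(W_t)\big),\\
Z&=\bigcup_{l\in\Z}\big(l/N+K_{t+1}+\si(\{v\in W_t:\supp v\cap G_l=\emptyset\})\big).
\end{align*}
By \eqref{e:cpt} these are locally finite unions of compact sets, hence closed. We have $0\in Z\subseteq Y$, the set $Y$ is $1/N$-periodic, and $Z$ is $n/N$-periodic.

By the uniqueness in \eqref{e:rep}, applied with $t+1$ in place of $t$, a point $l/N+y+\si(v)$ of $Y$ is outside $Z$ iff $\supp v$ meets $G_l$. This has two consequences. First, $\{d'_{t,r}\ne0\}\subseteq Y\setminus Z$, because a point \eqref{e:rep} with $y_{t+1}=i$ equals $(i+jn)/N+y^{(t+1)}+\si(v)$. Second, if $x\in Y$, then $x+l/N\notin Z$ for at most $k$ residues $l$ modulo $n$. Indeed, $|v|\le k$ on $W_t$, and $G_0,\dots,G_{n-1}$ are disjoint.

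The set
\[
O=O_{t,r}=\{x\in\R:\dist(x,Y)<\dist(x,Z)\}
\]
is open and $n/N$-periodic, and it contains $Y\setminus Z$. Let $J(x)$ be the set of residues $l$ modulo $n$ with $x+l/N\in O$. If $x'$ is a point of $Y$ nearest to $x$, then $x'+l/N$ is a point of $Y$ nearest to $x+l/N$. So $l\in J(x)$ implies $x'+l/N\notin Z$, and hence $|J(x)|\le k$.

Define $\tilde g(x)=\prod_{l\in J(x)}(1-\cos(2\pi l/n))$, which vanishes on $O$. Since $J(x+j/N)=J(x)-j$, we have
\[
\tilde g(x+j/N)=\prod_{l\in J(x)}\big(1-\cos(2\pi(l-j)/n)\big).
\]
Thus $\tilde g\in V_{t+1}$. The right-hand side is non-negative, and it is positive for $j\notin J(x)$. As $k<n$, it follows that $B_{t+1}\tilde g>0$ everywhere. Let $g_{t,r}=\tilde g/B_{t+1}\tilde g$. The denominator is $1/N$-periodic, so $g_{t,r}\in V_{t+1}$ and $B_{t+1}g_{t,r}=1$. Finally, $g_{t,r}(x)$ depends only on $J(x)$, and each level set of $J$ is the intersection of an open and a closed set. So $g_{t,r}$ is piecewise constant.
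\end{proof}

\begin{proposition}\label{p:fr}
For every $r\in\iC$ the formula
\[
f_r=\sum_{t\text{ odd}}d''_{t,r}+\sum_{t\text{ odd}}d'_{t,r}\prod_{\substack{s<t\\ s\text{ odd}}}g_{s,r}
\]
defines an admissible Baire class $1$ function, and $Q_tf_r=d_{t,r}$ for every odd $t$.
\end{proposition}

\begin{proof}
The first series converges uniformly, so its sum is in $\iB_1$. In the second series, all terms with $t>s$ vanish on the open set $O_{s,r}$, and all terms vanish on the closed set $\R\setminus\bigcup_sO_{s,r}$. So this series is finite at each point, and its sum is piecewise constant. Hence $f_r\in\iB_1$.

Each term of either series has the form $\psi=\psi_1\cdots\psi_t$ with $\psi_m\in V_m$. Here $\psi_t$ is $d''_{t,r}$ or $d'_{t,r}$. For $m<t$, the factor $\psi_m$ is $1$ if $m$ is odd, and is $1$ or $g_{m-1,r}$ if $m$ is even. Thus $B_m\psi_m=1$ for $m<t$, and $B_t\psi_t=0$. Since $\psi_{m+1}\cdots\psi_t$ is $1/N_m$-periodic, induction on $m$ gives
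\[
A_m\psi=\psi_{m+1}\cdots\psi_t\quad(0\le m<t),\qquad A_m\psi=0\quad(m\ge t).
\]
It follows that $\psi$ is admissible, that $Q_t\psi=\psi_t$, and that $Q_m\psi=0$ for every odd $m\ne t$. Summing over all terms completes the proof.
\end{proof}

\subsection{The system}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $S$ consist of all difference equations that are satisfied by $f_r$ for all but finitely many $r\in\iC$. Then (1) holds by definition. Suppose that $f$ is a Borel solution of $S$. Since every $f_r$ is admissible, so is $f$.

For odd $t$, $y\in K_t$ and $p\in P$ put
\[
\Phi_{t,y}(p)=\frac{(D_pQ_tf)(y)}{M_t}.
\]
This is a Borel function of $(y,p)$, because the maps $b_l$ are continuous.

\emph{Step 1: extracting measures.} Fix $t$ and $y$, and write $q=q_{t+1}$ and $\Phi=\Phi_{t,y}$. We claim that for all $p^1,\dots,p^m\in P$ and all reals $a_1,\dots,a_m$ and $\kappa_0,\dots,\kappa_{q-1}$,
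\begin{equation}\label{e:rel}
\begin{gathered}
\text{if }\sum_ja_j\chi_{U_{t,i}(p^j)}=\kappa_i\text{ off a finite set for every }i<q,\\
\text{then }\sum_ja_j\Phi(p^j)=\kappa_{y_{t+1}}.
\end{gathered}
\end{equation}
Indeed, by Proposition \ref{p:fr} and \eqref{e:Dd}, the equation
\[
\sum_ja_jD_{p^j}Q_tf=\sum_i\kappa_iE_{t,i}h
\]
belongs to $S$. The value of its right-hand side at $y$ is $M_t\kappa_{y_{t+1}}$, which proves the claim.

By \eqref{e:rel}, $\Phi(p)$ depends only on the tuple $(U_{t,i}(p))_i$, and in particular only on $p_t$. For $i<q$ and an open $U\subseteq\iC$, let $\mu_i(U)$ be the value of $\Phi$ at any $p$ whose tuple has $U$ in position $i$ and $\emptyset$ elsewhere. Again by \eqref{e:rel}, each $\mu_i$ satisfies (a) and (b) of Lemma \ref{l:diffuse}, and
\begin{equation}\label{e:mu}
\Phi(p)=\sum_{i<q}\mu_i(U_{t,i}(p)),\qquad\sum_{i<q}\mu_i(\iC)=1 .
\end{equation}
To check (c), write each clopen set of the given sequence as a finite union of sets $[s]$. Let $p_t$ give the label $i$ to the words used for the $n$th set whenever $n\in A$, and let all other labels be $*$. This element of $P$ depends continuously on $A$, and $\Phi$ is Borel, so (c) holds.

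\emph{Step 2: a random labelling.} Given $n$, choose $p$ at random as follows. The $p_t$-labels of the words of length $n$ are independent and uniform in $\{0,\dots,q-1\}$, and all other labels are $*$. By \eqref{e:mu} and additivity,
\[
\Phi(p)=\sum_{s\in\{0,1\}^n}\mu_{p_t(s)}([s]).
\]
This is a sum of independent random variables. Its mean is $1/q$, and its variance is at most $\sum_{i<q}\sum_s\mu_i([s])^2$, which tends to $0$ by Lemma \ref{l:diffuse}. So the probability that $\Phi_{t,y}(p)>1/(2q)$ tends to $1$ as $n\to\infty$.

This holds for every $y\in K_t$. By dominated convergence and Fubini's theorem, there is a choice of $p_t$ for which
\begin{equation}\label{e:large}
\nu\Big(\Big\{z\in K:\Phi_{t,z^{(t)}}(p)>\frac1{2q_{t+1}}\Big\}\Big)>\frac12 .
\end{equation}

\emph{Step 3: the contradiction.} Since \eqref{e:large} involves only $p_t$, a single $p\in P$ satisfies it for all odd $t$. The function $F=D_pf$ is admissible and Borel. Let $a$ be given by Lemma \ref{l:growth}. For each odd $t$, the set in that lemma meets the set in \eqref{e:large}. At a common point $z$ we have
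\[
\frac{t\,C_t}2=\frac{M_t}{2q_{t+1}}<Q_tF(z^{(t)})\le aC_t .
\]
This is impossible for $t>2a$.
\end{proof}

\section{Equality of the oscillation and the convergence rank}\label{s:bg}

Let $X$ be a Polish space with a compatible metric $d$, and let $f\in\iB_1(X)$. For a closed set $F$, let $D_{f,\eps}(F)$ be the set of points of $F$ at which $f|_F$ has oscillation at least $\eps$. For a sequence $(f_n)$ of functions, let $D_{(f_n),\eps}(F)$ be the set of those $x\in F$ for which
\[
\sup\{|f_n(y)-f_m(y)|:n,m\ge N,\ y\in U\cap F\}\ge\eps
\]
for every $N$ and every neighborhood $U$ of $x$. Both operations are monotone in $F$. Iterate them starting from $X$, taking intersections at limit stages. Denote by $\beta(f,\eps)$ and $\gamma((f_n),\eps)$ the first stages at which the empty set is reached. Then
\[
\beta(f)=\sup_{\eps>0}\beta(f,\eps),\qquad\gamma(f)=\min_{(f_n)}\sup_{\eps>0}\gamma((f_n),\eps),
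\]
where the minimum is over the sequences of continuous functions converging pointwise to $f$. These ordinals are countable.

For $f\in\iB_\xi(X)$, the ranks $\beta^*_\xi(f)$ and $\gamma^*_\xi(f)$ of \cite{EKV} are the minima of $\beta(f)$ and $\gamma(f)$ over the finer Polish topologies that consist of $\bS_\xi$ sets and make $f$ Baire class $1$.

\begin{theorem}\label{t:bg}
On every Polish space $\beta=\gamma$. Consequently, $\beta^*_\xi=\gamma^*_\xi$ for every $1\le\xi<\om_1$.
\end{theorem}

The closed sets $Y_{k,n}$ below come from \cite[Proposition 2.3]{LNT}, where one value of $\eps$ is treated at a time. The loss in that argument arises in passing to a uniform limit. We avoid it by treating all values of $\eps$ at once.

\begin{proof}
The inequality $\beta\le\gamma$ is \cite[Theorem 3.24]{EKV}. For the converse let $f\in\iB_1(X)$ and $F^k_\eta=D^\eta_{f,2^{-k}}(X)$. Let $\eta_k(x)$ be the unique $\eta$ with $x\in F^k_\eta\setminus F^k_{\eta+1}$. With the convention $d(x,\emptyset)=\infty$, put
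\[
Y_{k,n}=\{x\in X:d(x,F^k_{\eta_k(x)+1})\ge1/n\}\qquad(k,n\ge1).
\]
For fixed $k$ these sets increase to $X$. Two points of $Y_{k,n}$ at distance less than $1/n$ have the same value of $\eta_k$. It follows that $Y_{k,n}$ is closed, and that $f|_{Y_{k,n}}$ has oscillation less than $2^{-k}$ at each of its points.

Fix $n$. Every $x\in X$ has an open neighborhood $U_x$ with the following property for each $k\le n$. If $x\notin Y_{k,n}$ then $U_x$ misses $Y_{k,n}$, and if $x\in Y_{k,n}$ then $|f-f(x)|<2^{-k}$ on $U_x\cap Y_{k,n}$. Take a locally finite continuous partition of unity $(\varphi_i)$ with $\{\varphi_i\ne0\}\subseteq U_{x_i}$, and let $f_n=\sum_if(x_i)\varphi_i$. Then $f_n$ is continuous, and
\begin{equation}\label{e:app}
|f_n-f|\le2^{-k}\ \text{ on }Y_{k,n}\qquad\text{for all }k\le n .
\end{equation}
In particular, $f_n\to f$ pointwise.

Let $x\in F^k_\eta\setminus F^k_{\eta+1}$, and choose $N\ge k$ with $d(x,F^k_{\eta+1})>2/N$. Every $y\in F^k_\eta$ with $d(x,y)<1/N$ belongs to $Y_{k,n}$ for all $n\ge N$. By \eqref{e:app}, $|f_n(y)-f_m(y)|\le2^{1-k}$ for such $y$ and all $n,m\ge N$. Hence
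\[
D_{(f_n),\eps}(F^k_\eta)\subseteq F^k_{\eta+1}\qquad\text{whenever }\eps>2^{1-k}.
\]
Transfinite induction gives $\gamma((f_n),\eps)\le\beta(f,2^{-k})\le\beta(f)$ for such $\eps$. As $k$ is arbitrary, $\gamma(f)\le\beta(f)$. The second assertion follows from the definitions.
\end{proof}

\section{Uniqueness of the ranks on every Baire class}\label{s:uni}

Fix a non-empty Polish space $X$ and $1\le\xi<\om_1$. For countable ordinals, $\zeta\lesssim\zeta'$ means that $\zeta'\le\om^\eta$ implies $\zeta\le\om^\eta$ for every $\eta\ge1$, and $\zeta\approx\zeta'$ means that $\zeta\lesssim\zeta'\lesssim\zeta$.

Let $\la$ be a countable limit ordinal. A \emph{$\la$-chain} in $X$ is a decreasing sequence $(F_\zeta)_{\zeta\le\la}$ of $\bP_\xi$ sets such that $F_0=X$ and $F_\zeta=\bigcap_{\zeta'<\zeta}F_{\zeta'}$ at limit ordinals. Its \emph{difference} is the union of the sets $F_\zeta\setminus F_{\zeta+1}$ over the even $\zeta<\la$, and its \emph{remainder} is $F_\la$. All we need about the separation rank $\alpha_\xi$ of \cite{EKV} is the following restatement of its definition:
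\begin{equation}\label{e:alpha}
\begin{gathered}
\alpha_\xi(f)\le\la\text{ iff for all reals }p<q\text{ there is a $\la$-chain with empty remainder}\\
\text{whose difference $H$ satisfies }\{f\le p\}\subseteq H\subseteq\{f<q\}.
\end{gathered}
\end{equation}

\begin{theorem}\label{t:uni}
Let $\rho$ assign countable ordinals to the bounded Baire class $\xi$ functions on $X$. Suppose that
\begin{enumerate}
\item $\rho(\chi_A)\approx\alpha_\xi(\chi_A)$ for every $A\in\bD_{\xi+1}$,
\item $\rho(cf)\approx\rho(f)$ for $c\ne0$, and $\rho(f+g)\lesssim\max\{\rho(f),\rho(g)\}$,
\item $\rho(f)\lesssim\sup_n\rho(f_n)$ if $f_n\to f$ uniformly,
\item $\rho(h\circ f)\lesssim\rho(f)$ if $h:\R\to\R$ is Lipschitz.
\end{enumerate}
Then $\rho(f)\approx\alpha_\xi(f)$ for every bounded $f\in\iB_\xi(X)$.
\end{theorem}

In \cite{EKV}, the fifth hypothesis is used to restrict $f$ to $\{f\le p\}\cup\{f\ge q\}$. We replace this set by a compact one, which can be handled within $X$. The lemma providing it is a form of the Hurewicz-type theorems of Louveau and Saint Raymond \cite{LSR}. We give a short proof from Borel determinacy.

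\begin{lemma}\label{l:game}
Let $A,B\subseteq X$ be disjoint Borel sets. Then either some $\la$-chain has a difference $H$ with $A\subseteq H\subseteq X\setminus B$, or there is a compact $E\subseteq A\cup B$ such that $A\cap E$ is not the difference of any $\la$-chain.
\end{lemma}

\begin{proof}
Let $\mathcal U\subseteq\iC\times\iC$ be a universal $\bP_\xi$ set, and identify $\iC$ with $\iC^\la$. The sets $\{y:(y_{\zeta'},y)\in\mathcal U\text{ for all }\zeta'<\zeta\}$, $\zeta\le\la$, form a $\la$-chain in $\iC$. Let $C$ be its difference. Given any $\la$-chain $(F_\zeta)$ in $\iC$, choose $y$ so that $y_\zeta$ codes $F_{\zeta+1}$ for each $\zeta<\la$. Then $y\in C$ iff $y$ lies in the difference of $(F_\zeta)$. Hence $\iC\setminus C$ is not a difference.

Take a continuous open surjection $\pi:\N^\N\to X$ \cite[7.14]{K}. Players I and II alternately choose the terms of $x\in\N^\N$ and $y\in\iC$. Player I wins if $\pi(x)\in A$ and $y\notin C$, or if $\pi(x)\in B$ and $y\in C$. This game is Borel, hence determined \cite[20.5]{K}.

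A winning strategy for I gives a continuous $\varphi:\iC\to A\cup B$ with $\varphi^{-1}(A)=\iC\setminus C$. Continuous preimages of chains are chains, so the second alternative holds with $E=\varphi(\iC)$.

A winning strategy for II gives a $\la$-chain $(F_\zeta)$ in $\N^\N$ whose difference contains $\pi^{-1}(A)$ and misses $\pi^{-1}(B)$. We push it down by the standard method of category quantifiers. For a Borel set $G\subseteq\N^\N$, let $G^\Delta$ be the set of those $x\in X$ for which $G$ is non-meager in $\pi^{-1}(x)$. If $G$ is open, then $G^\Delta=\pi(G)$. If $G=\bigcup_nG_n$ with each $G_n$ Borel, then
\[
G^\Delta=\bigcup_{n,V}\big(\pi(V)\setminus(V\setminus G_n)^\Delta\big),
\]
where $V$ ranges over a countable base. So $G\in\bS_\xi$ implies $G^\Delta\in\bS_\xi$, by induction on $\xi$. Therefore the sets
\[
F^*_\zeta=\{x\in X:F_\zeta\text{ is comeager in }\pi^{-1}(x)\}
\]
form a $\la$-chain in $X$. If $x\in F^*_\zeta\setminus F^*_{\zeta+1}$, then $\pi^{-1}(x)$ meets $F_\zeta\setminus F_{\zeta+1}$. If $x\in F^*_\la$, then $\pi^{-1}(x)$ meets $F_\la$. Hence the difference of $(F^*_\zeta)$ contains $A$ and misses $B$.
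\end{proof}

\begin{proof}[Proof of Theorem \ref{t:uni}]
Fix $\la=\om^\eta$ with $1\le\eta<\om_1$, and let $\iR=\{f:\rho(f)\le\la\}$. We have to show that a bounded $f\in\iB_\xi(X)$ belongs to $\iR$ iff $\alpha_\xi(f)\le\la$.

By the hypotheses, $\iR$ is a uniformly closed vector space that contains the constants and is closed under composition with Lipschitz maps. In particular it is a lattice, so $\iA=\{A:\chi_A\in\iR\}$ is an algebra of sets. By (1) and \eqref{e:alpha}, $\iA$ consists exactly of the differences of the $\la$-chains with empty remainder. It contains all $\bP_\xi$ sets.

Suppose first that $\alpha_\xi(f)\le\la$. Given $\eps>0$, choose $m$ with $|f|<m\eps$. By \eqref{e:alpha} there are $H_j\in\iA$ with $\{f\ge(j+1)\eps\}\subseteq H_j\subseteq\{f>j\eps\}$. The function $-m\eps+\eps\sum_{|j|\le m}\chi_{H_j}$ belongs to $\iR$ and is within $\eps$ of $f$. Thus $f\in\iR$.

Now let $f\in\iR$. Let $A$ and $B$ be, in either order, the sets $\{f\le a\}$ and $\{f\ge b\}$ for some $a<b$. Choose a Lipschitz map $h$ such that $h\circ f$ is $1$ on $A$ and $0$ on $B$, with $0\le h\le1$. For every compact $E\subseteq A\cup B$ we have
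\[
\chi_{A\cap E}=\max\{0,\ h\circ f+\chi_E-1\}\in\iR,
\]
so $A\cap E$ is a difference. Therefore the first alternative of Lemma \ref{l:game} holds for $A$ and $B$.

It remains to get rid of the remainder. Given $p<q$, pick $c$ with $p<c<q$. By the previous paragraph there are $\la$-chains $(F_\zeta)$ and $(F'_\zeta)$ whose differences satisfy
\[
\{f\le c\}\subseteq H\subseteq\{f<q\},\qquad\{f\ge c\}\subseteq H'\subseteq\{f>p\}.
\]
A remainder is disjoint from the corresponding difference, so $F_\la\subseteq\{f>c\}$ and $F'_\la\subseteq\{f<c\}$. Thus the two remainders are disjoint $\bP_\xi$ sets. Hence $X=Y\cup Y'$ for some $\bP_\xi$ sets with $Y\cap F_\la=Y'\cap F'_\la=\emptyset$. This follows from normality if $\xi=1$, and from the separation theorem \cite[22.16]{K} if $\xi\ge2$.

The set $H\cap Y$ is the difference of the $\la$-chain $X,X,F_0\cap Y,F_1\cap Y,\dots$, whose remainder is empty. So $H\cap Y\in\iA$, and similarly $H'\cap Y'\in\iA$. Therefore
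\[
H''=(H\cap Y)\cup\big((X\setminus Y)\setminus(H'\cap Y')\big)\in\iA .
\]
This set agrees with $H$ on $Y$ and with $X\setminus H'$ off $Y$. Consequently $\{f\le p\}\subseteq H''\subseteq\{f<q\}$, and $\alpha_\xi(f)\le\la$ by \eqref{e:alpha}.
\end{proof}

\section{Conclusion}

Together with the result of \cite{EL} on continuous functions, Corollary \ref{c:main} determines the solvability cardinal of every Baire class in ZFC:
\[
\solc(\iB_0)=\om_1,\qquad\solc(\iB_\xi)=\cc^+\quad(1\le\xi<\om_1).
\]
Neither the cardinal nor the range of $\xi$ in the second equality can be improved. As for the ranks of \cite{EKV}, the two essentially linear ones, $\beta^*_\xi$ and $\gamma^*_\xi$, are identical. On the bounded functions, properties (1)--(4) of Theorem \ref{t:uni} determine a rank up to $\approx$, on each Polish space separately.

\section{Open problems}

The growth of the numbers $M_t$ is essential in the proof of Theorem \ref{t:main}, so our method does not apply to bounded solutions.

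\begin{question}
Let $1\le\xi<\om_1$. What is the solvability cardinal of the class of bounded Baire class $\xi$ functions?
\end{question}

Our argument examines a solution along thin subsets of the line, on which Lebesgue measurability and the Baire property give no control. These two classes are also studied in \cite{EL}.

\begin{question}
Is it provable in ZFC that the solvability cardinal of the Lebesgue measurable functions, or of the functions with the Baire property, is $\cc^+$?
\end{question}

\end{document}
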